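\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\d{\,\mathrm{d}}
\def\al{\alpha}
\def\e{\varepsilon}
\def\Q{\mathcal{Q}^+}
\def\BB{\mathbb{B}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\LL{\mathscr{L}}
\def\one{\mathbf{1}}
\def\jap{\langle\xi\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\title[Stability in ballistic annihilation]{Spatial stability of the self-similar solution for a kinetic annihilation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the space-dependent Boltzmann equation for three-dimensional hard spheres which annihilate with probability $\al$ when they meet. For \emph{every} $\al\in(0,1)$ we construct a homogeneous self-similar solution and determine its nonlinear stability. In the whole space it is asymptotically stable under perturbations that are small in $L^p_x\cap L^\infty_x$ if and only if $p\leq p_\al$. Here $p_\al>1$ is three times the ratio of the decay exponents of the density and of the thermal velocity. In a periodic box of any side $\Lambda\geq1$ it is stable under even perturbations, with a threshold amplitude of exact order $\Lambda^{-3/p_\al}$.
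\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with probabilistic ballistic annihilation \cite{BRL,Tr,CDT1}. Hard spheres travel along straight lines. A colliding pair is removed with probability $\al\in(0,1)$ and is scattered elastically with probability $\beta=1-\al$. The distribution $f(t,x,v)$ of positions and velocities in $\R^3$ obeys
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=\BB(f,f),\qquad \BB(f,g)=\beta\,\Q(f,g)-\tfrac12\left(fLg+gLf\right),
\end{equation}
where $Lf(v)=\int|v-v_*|f(v_*)\d v_*$ and
$$\Q(f,g)(v)=\frac1{4\pi}\int_{\R^3\times\mathbb S^2}|v-v_*|f(v')g(v_*')\d v_*\d\omega,\qquad v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\,\omega.$$
The operator $\Q$ is symmetric. Equation \eqref{BE} conserves neither mass, nor momentum, nor energy, and no Lyapunov functional is known to govern the shape of its solutions.

\subsection{Self-similar solutions and their stability}

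A self-similar profile is a solution of
\begin{equation}\label{prof}
\A\psi+\B\,\xi\cdot\nabla\psi=\BB(\psi,\psi)
\end{equation}
for some constants $\A,\B$, normalized by $\int\psi=1$ and $\int|\xi|^2\psi=3/2$. Put $a=3\B-\A=\al\int\psi L\psi$. The profile generates the \emph{homogeneous decay state} $nV^{-3}\psi(v/V)$, a solution of \eqref{BE} with
$$n=e^{-a\tau},\qquad V=e^{-\B\tau},\qquad \tau=\frac{\log(1+(a+\B)t)}{a+\B}.$$
Its density decays like $t^{-a/(a+\B)}$ and its thermal velocity like $t^{-\B/(a+\B)}$.

For small $\al$, Bagland and Lods proved that a profile exists \cite{BL1} and is unique \cite{BL2}. Alonso, Bagland and Lods \cite{ABL} then showed that it attracts spatially homogeneous solutions. These works exclude dependence on $x$, and the last two are perturbations of the elastic case $\al=0$. The theory of cooling states of granular gases in \cite{MM,ALT} likewise treats nearly elastic collisions.

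Whether a real gas follows this decay law depends on its stability under \emph{spatial} perturbations. Coppex, Droz and Trizac \cite{CDT2} and Garc\'ia de Soria, Maynar, Schehr, Barrat and Trizac \cite{GS} examined this question by formal linear hydrodynamics. They found two competing effects. Long shear waves grow relative to $V$, while the mean free path $1/n$ increases and eventually damps any fixed wavelength. The analysis of \cite{GS} assumes that the eigenvalues $\B$, $0$ and $-(a+\B)$, which the symmetries produce, form the top of the linearized spectrum. Its authors point out that they cannot prove this.

We decide the competition between the two effects for the nonlinear equation and for every $\al$. The reference state is provided by the following result.

\begin{theo}\label{theo:ex}
For every $\al\in(0,1)$ there is a smooth, positive, radially decreasing profile $\psi$ with exponential decay, for which $\B>0$ and
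$$p_\al:=3a/\B>1.$$
\end{theo}

From now on $\psi$ is the profile constructed in Section \ref{sec:prof}. Writing $f=nV^{-3}g(\tau,x,v/V)$ turns \eqref{BE} into
\begin{equation}\label{resc}
\partial_\tau g+e^{a\tau}\xi\cdot\nabla_xg+\A g+\B\,\xi\cdot\nabla_\xi g=\BB(g,g),\qquad g(0)=f_0.
\end{equation}
We measure perturbations by
$$\|h\|_p=\sup_\xi e^{\eta\jap}\|h(\cdot,\xi)\|_{L^p(\R^3_x)},\qquad \jap=\sqrt{1+|\xi|^2},$$
where $\eta=\eta(\al)>0$ is small. The corresponding spaces $X_p$ are described in Section \ref{sec:not}. Solutions are understood in the class $g\in\mathcal C([0,\infty);X_\infty)$, or its analogue on a bounded interval. Our main result is the following.

\begin{theo}\label{theo:main}
Let $\al\in(0,1)$.
\begin{enumerate}
\item Let $1\leq p\leq p_\al$. There are $\e,C>0$ with the following property. If $f_0\geq0$, $f_0-\psi\in X_p\cap X_\infty$ and $\varrho:=\|f_0-\psi\|_p+\|f_0-\psi\|_\infty\leq\e$, then \eqref{resc} has a unique global solution. It is nonnegative, and
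$$\sup_{\tau\geq0}\|g(\tau)-\psi\|_\infty\leq C\varrho,\qquad\lim_{\tau\to\infty}\|g(\tau)-\psi\|_\infty=0.$$
If $p<p_\al$, then $\|g(\tau)-\psi\|_\infty\leq C\varrho\,e^{-\delta\tau}$ for some $\delta>0$.
\item Let $p>p_\al$. There are $\e_0>0$ and smooth data $f_0\geq0$, with $\varrho$ arbitrarily small, such that at some time $g(\tau)$ is at distance at least $\e_0$ in $X_\infty$ from every function independent of $x$.
\end{enumerate}
\end{theo}

In case (1) the ratios of the local density and temperature to those of the homogeneous decay state tend to $1$, uniformly in $x$. Small localized perturbations thus never lead to clustering. No symmetry is assumed.

\begin{rmq}
For small $\al$, $\psi$ is the unique profile of \cite{BL2}, and it converges to a Maxwellian as $\al\to0$. Computing $\B/a$ for the Maxwellian gives $p_\al\to36$.
\end{rmq}

Each function $\psi_\lambda(\xi)=\lambda^4\psi(\lambda\xi)$ also solves \eqref{prof}, with the same $\A$ and $\B$. In a box this parameter has to be adjusted.

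\begin{theo}\label{theo:box}
Let $\al\in(0,1)$. There are $\e,\delta,C>0$ such that the following holds for every $\Lambda\geq1$. Let $f_0\in X_\infty$ be nonnegative and $\Lambda\mathbb Z^3$-periodic in $x$, with $f_0(-x,-v)=f_0(x,v)$. If $\varrho:=\Lambda^{3/p_\al}\|f_0-\psi\|_\infty\leq\e$, then \eqref{resc} has a unique global solution, it is nonnegative, and
$$\|g(\tau)-\psi_\lambda\|_\infty\leq C\varrho\,\min\left(1,\Lambda e^{-a\tau}\right)^{\delta}\qquad\forall\tau\geq0$$
for some $\lambda$ with $|\lambda-1|\leq C\varrho$. The exponent $3/p_\al$ is optimal: for large $\Lambda$ there are such data with $\varrho\leq C$ for which the instability of Theorem \ref{theo:main}(2) occurs, with $\e_0$ independent of $\Lambda$.
\end{theo}

\begin{rmq}
These results are local in the data, and we do not claim uniqueness of the profile for large $\al$. Evenness in Theorem \ref{theo:box} serves only to discard spherical harmonics of degree one. In that sector we prove that $\B$ is the spectral bound, but not that it is the only unstable eigenvalue.
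\end{rmq}

\subsection{Strategy of proof and organization of the paper}

The central object is the linearized operator
$$\LL h=-(\A+L\psi)h-\B\,\xi\cdot\nabla h+Kh,\qquad Kh=2\beta\,\Q(\psi,h)-\psi Lh.$$
Invariance under Galilean boosts and under the two scalings gives, with $h_*=4\psi+\xi\cdot\nabla\psi$,
\begin{equation}\label{sym}
\LL\partial_i\psi=\B\,\partial_i\psi,\qquad\LL h_*=0,\qquad\LL\psi=\B h_*-(a+\B)\psi.
\end{equation}
These are the modes found in \cite{GS}. The operator $\LL$ is neither self-adjoint nor close to a known operator, and $\psi$ is not explicit. We replace perturbation theory by comparison principles, in three steps.

\begin{enumerate}
\item For radial $h$, we find a positive kernel in the equation for the derivative of the ratio of the masses of $h$ and $\psi$ in a ball. The underlying order is the reversed hazard rate order of probability theory \cite{SS}. This positivity yields the profile by a shooting argument (Section \ref{sec:prof}) and also controls the radial spectrum.
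\item On harmonics of degree one, $K$ is positive and $|\psi'|$ is its Perron--Frobenius mode. On all degrees $\ell\geq2$, $r|\psi'|$ is a strict supersolution. This follows from a sharp inequality for $\Q$ acting on two balls. Section \ref{sec:spec} concludes that $\|e^{\tau\LL}\|\leq Ce^{\B\tau}$.
\item A perturbation of wave number $\kappa$ then grows at most like $e^{\B\tau}$ until $\kappa e^{a\tau}\simeq1$, and is damped afterwards. Its total amplification $\kappa^{-\B/a}$ competes with the factor $\kappa^{3/p}$ in Bernstein's inequality. This proves Theorems \ref{theo:main} and \ref{theo:box} (Section \ref{sec:stab}).
\end{enumerate}

Appendix \ref{app:two} contains the inequality for two balls, and Appendix \ref{app:p} the bound $p_\al>1$.

Several tools are borrowed. The use of the translation mode as a ground state is classical for solitary waves \cite{We}. The moment induction follows \cite{BGP}, and smoothing by iterated Duhamel formulas goes back to \cite{Vi}. We treat the critical exponent in the spirit of \cite{Ka}, and nonlinear instability as in \cite{GuS}.

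\subsection{Notations}\label{sec:not}

We write $r=|\xi|$ and identify radial functions with functions of $r$. The ball of radius $\rho$ is $D_\rho$, and $\sigma_R$ is the uniform probability measure on $\{r=R\}$. The space $X$ consists of the continuous functions $h(\xi)$ with $e^{\eta\jap}h\to0$ at infinity, and has norm $\|h\|=\sup e^{\eta\jap}|h|$. The space $X_p$ is defined in the same way for functions with values in $L^p(\R^3_x)$. For $p=\infty$ the values are bounded uniformly continuous functions. Positive constants $c,C$ may depend on $\al$ and $p$.

\section{Construction of the profile}\label{sec:prof}

\subsection{Collisions of radial distributions}

Carleman's representation \cite{Ca} reads
\begin{equation}\label{carl}
\Q(f,g)(v)=\frac1\pi\int_{\R^3}\frac{g(w)}{|v-w|}\left(\int_{v+(v-w)^\perp}f\right)\d w.
\end{equation}
With $T=(R^2+S^2-r^2)_+^{1/2}$, it gives
\begin{equation}\label{shell}
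\Q(\sigma_R,\sigma_S)(r)=\frac{\min(r,R,S,T)}{2\pi rRS}.
\end{equation}
Indeed, the integral of $\sigma_R$ over a plane that meets its support is $1/(2R)$. The admissible values of $|v-w|$ form the intersection of the nested intervals $(|r-S|,r+S)$ and $(|R-T|,R+T)$. We also have
$$L\sigma_R(r)=k(r,R):=\max(r,R)+\frac{\min(r,R)^2}{3\max(r,R)}.$$
The derivative $\partial_rk(r,R)$ decreases in $R$ and is at least $2r/(3\max(r,R))$. The total mass of \eqref{shell} is $k(R,S)$. For $R\leq\rho$, its mass outside $D_\rho$ is
\begin{equation}\label{out}
G(R,S)=\frac{2(R^2+S^2-\rho^2)_+^{3/2}}{3RS}\quad(S\leq\rho),\qquad G(R,S)=\frac{S^2-\rho^2}S+\frac{2R^2}{3S}\quad(S\geq\rho).
\end{equation}

For a radial function $g$, let $N_g(\rho)=\int_{D_\rho}g$. Given a radial $\psi$, put
$$N=N_\psi,\qquad m(\rho)=\int_{r>\rho}\frac\psi r\d\xi,\qquad W=m+\frac N\rho,\qquad\theta=\frac{\rho N'}N,$$
so that $W'=-N/\rho^2$. We introduce the functional
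$$\Pi_\rho[g]=\frac{\mathrm d}{\mathrm d\rho}\frac{N_g}N=\frac{N'(\rho)}{N(\rho)}\left(\frac{g(\rho)}{\psi(\rho)}-\frac{N_g(\rho)}{N(\rho)}\right),$$
which vanishes on $\psi$, and the measures $d_y=N(y)\sigma_y-\psi\one_{D_y}$. They satisfy
\begin{equation}\label{dy}
\langle d_y,\phi\rangle=\int_0^yN(R)\phi'(R)\d R.
\end{equation}

\begin{lem}\label{lem:rad}
Let $\psi$ be smooth, radial and integrable against $\jap$. Assume that $\psi>0$ and $\psi'\leq0$ on $[0,\rho]$, that $m(\rho)\geq0$, and that \eqref{prof} holds near $\overline{D_\rho}$. Let $h$ be radial, integrable against $\jap$ and $\mathcal C^1$ away from $0$, with $h$ and $\xi\cdot\nabla h$ locally bounded. Put
$$Z=N_h/N,\qquad z=Z',\qquad Y=\int_{r>\rho}\frac{h-Z(\rho)\psi}r\d\xi.$$
Then, at the point $\rho$,
\begin{equation}\label{ident}
\Pi_\rho[\LL h]=-\B(\rho z)'-bz+\B\theta'Z+\int_0^\rho J_-(\rho,y)z(y)\d y+J_+Y,
\end{equation}
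where $b=\A+\B(\theta-3)+L\psi$, $J_-(\rho,y)=\Pi_\rho[Kd_y-d_yL\psi]$ and $J_+=\rho\,\Pi_\rho[K\sigma_\rho]$. Moreover,
\begin{equation}\label{pos}
J_-(\rho,y)>0\quad(0<y<\rho),\qquad WJ_+-\B\theta'>0.
\end{equation}
\end{lem}

\begin{proof}
\textit{First step: the identity.} Since $N_{\xi\cdot\nabla h}=\rho N_h'-3N_h$, we have
$$\Pi_\rho[\xi\cdot\nabla h]=(\rho z)'+(\theta-3)z+\theta'Z.$$
In particular \eqref{prof} gives $\Pi_\rho[\BB(\psi,\psi)]=\B\theta'$. Comparing masses in balls, one checks that
$$h=Z(\rho)\psi+\int_0^\rho z(y)\,d_y\d y+h^{\rm out},\qquad h^{\rm out}=(h-Z(\rho)\psi)\one_{r>\rho}.$$
Together with $h/\psi=Z+Nz/N'$, this yields
$$\Pi_\rho[hL\psi]=zL\psi+Z\,\Pi_\rho[\psi L\psi]+\int_0^\rho z(y)\Pi_\rho[d_yL\psi]\d y.$$
For $R\geq\rho$, formula \eqref{shell} and the expression of $k$ show that, on $\overline{D_\rho}$, $K\sigma_R$ equals $(\rho/R)K\sigma_\rho$ plus a multiple of $\psi$. Hence $\Pi_\rho[Kh^{\rm out}]=J_+Y$. Adding these terms and using $K\psi-\psi L\psi=2\BB(\psi,\psi)$ gives \eqref{ident}.

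\textit{Second step: the sign of $J_-$.} By \eqref{dy} it suffices to prove that, for $0<R<\rho$,
$$\Phi(R)=2\beta\,\frac{\Q(\psi,\sigma_R)(\rho)}{\psi(\rho)}-k(\rho,R)-\frac1N\int_{D_\rho}\left(K\sigma_R-\sigma_RL\psi\right)$$
has a positive derivative. For fixed $\psi$ this expression is affine in $\beta$, so we check $\beta=0$ and $\beta=1$. Note that $\partial_Rk(\rho,R)=2R/(3\rho)$.

For $\beta=0$ the last term is $(2L(\psi\one_{D_\rho})(R)+mR^2/3)/N$ plus a constant. Its derivative is at least $4R/(3\rho)$.

For $\beta=1$ the last term is $N^{-1}\int\left(2G(R,r)-k(R,r)\one_{r>\rho}\right)\psi\d\xi$. By \eqref{out}, the region $r<\rho$ gives a nondecreasing function of $R$, and the region $r>\rho$ gives $mR^2/N$ plus a constant. Furthermore \eqref{shell} gives
$$\Q(\psi,\sigma_R)(\rho)=\frac m{2\pi\rho}+\frac{2R^2}\rho\int_0^1s^2\,\psi\Big(\sqrt{\rho^2-R^2(1-s^2)}\Big)\d s.$$
As $\psi$ is nonincreasing, the derivative of this expression is at least $4R\psi(\rho)/(3\rho)$. In both cases $\Phi'>0$.

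\textit{Third step: the sign of $WJ_+-\B\theta'$.} The measure $\psi+d_\rho$ lives on $\{r\geq\rho\}$, and its integral against $1/r$ is $W$. Therefore
\begin{gather*}
WJ_+-\B\theta'=\Pi_\rho[K(\psi+d_\rho)-\BB(\psi,\psi)]=\beta\,\Pi_\rho[F]+\Pi_\rho[-\psi Ld_\rho],\\
F:=\Q(\psi+d_\rho,\psi+d_\rho)-\Q(d_\rho,d_\rho).
\end{gather*}
The function $-Ld_\rho$ is nondecreasing because $\partial_rk(r,R)$ decreases in $R$. Thus $\Pi_\rho[-\psi Ld_\rho]\geq0$, and it remains to prove $\Pi_\rho[F]>0$.

By scaling take $\rho=1$. Let $R,S$ be the moduli of two independent velocities with law $\psi\one_{D_1}/N$, and let $T=(R^2+S^2-1)_+^{1/2}$. The first term of $F$ equals $W^2/(2\pi)$ on $\overline{D_1}$. From \eqref{shell} and \eqref{out},
$$2\pi F(1)=W^2+N^2\Big(1-\E\frac T{RS}\Big),\qquad\frac32\int_{D_1}F=W^2+N^2\Big(2-\E R^2-\frac32\,\E(k-G)(R,S)\Big).$$
For the uniform law on $D_1$, the three expectations equal $3/5$, $3/5$ and $6/7$. The function $T/(RS)$ is nondecreasing in each variable and $\psi$ is nonincreasing, so $\E[T/(RS)]\leq3/5$. The law $\psi\one_{D_1}/N$ is at least $u$ times the uniform one, where $u=\theta(1)/3\in(0,1]$. Since $k\geq G$, we get $\E R^2\geq3u/5$ and $\E(k-G)\geq6u^2/7$. Using $W\geq N$, we see that $\Pi_1[F]$ is a positive multiple of
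$$\frac{2\pi F(1)}u-\frac32\int_{D_1}F\;\geq\;\frac{N^2}u\Big(\frac75-3u+\frac35u^2+\frac97u^3\Big).$$
This is positive. Indeed, the arithmetic--geometric mean inequality gives $\frac35u^2+0.36\geq0.92\,u$ and $\frac97u^3+2\times0.52\geq2.1\,u$.
\end{proof}

\subsection{The shooting argument}

\begin{prop}\label{prop:prof}
For every $\al\in(0,1)$ there is a smooth positive radial profile with $\B>0$ such that $\psi'<0$ and $\theta'<0$ on $(0,\infty)$, $\theta''(0)<0$, and
$$\psi\leq Ce^{-cr},\quad|\psi'|\leq C\min(r,1)\psi,\quad(L\psi)'\geq c\min(r,1),\quad\A+L\psi\geq c\jap.$$
\end{prop}

\begin{proof}
We first impose $\psi(0)=1$ and $\int\psi/r\d\xi=1$. A rescaling will restore the normalization at the end.

\textit{First step: a Volterra equation.} Define now $m(r)=1-4\pi\int_0^r\psi(s)s\d s$, and $W=m+N/r$ as before. Put $\gamma=\beta/(2\pi)$. By \eqref{shell}, equation \eqref{prof} becomes $\A=\gamma-L\psi(0)$ together with
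\begin{multline}\label{volt}
\B r\psi'+\gamma\psi=\gamma\Big(m^2+\frac{2mN}r\Big)+\frac{8\pi\beta}r\int_0^r\!\!\int_0^rT\,\psi(R)\psi(S)RS\d R\d S\\
-\psi(r)\Big(\frac{r^2m}3+\int_{D_r}\big(k(r,|\xi|)-|\xi|\big)\psi\d\xi\Big).
\end{multline}
The right-hand side has the form $\gamma+r^2\mathcal P(r)$, where $\mathcal P(r)$ is a continuous polynomial in $r^2$ and in $\psi(r\,\cdot)\in\mathcal C[0,1]$. Also $\mathcal P(0)=-(1+2\beta)/3$. Thus \eqref{volt} reads
$$\psi(r)=1+\frac{r^2}\B\int_0^1s^{1+\gamma/\B}\,\mathcal P(rs)\d s.$$
For each $\B>0$ this is a contraction on a ball of the space of bounded even holomorphic functions on a small disc. Away from $0$, \eqref{volt} is a regular Volterra equation. So there is a smooth solution which continues as long as it stays bounded. It depends continuously on $1/\B\in[0,\infty)$, and $\psi\equiv1$ for $1/\B=0$. From $\mathcal P(0)<0$ we get $\psi''(0)<0$, hence $\theta(0)=3$ and $\theta''(0)<0$.

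\textit{Second step: monotonicity.} Put $\Omega=\theta W-m$. Then $\Omega(0)=2$ and $\Omega'=W\theta'$. Let $[0,\rho_\B)$ be the largest interval on which $\psi$ exists, $m>0$ and $\Omega>0$. We claim that $\psi>0$ and $\theta'<0$ for all $r>0$ in the closure of this interval at which $\psi$ is defined.

At a first zero of $\psi$, \eqref{volt} would give $\psi'>0$, which is absurd. Suppose that $\rho\leq\rho_\B$ is a first positive zero of $\theta'$. The formula
\begin{equation}\label{mono}
r\psi'/\psi=r\theta'/\theta+\theta-3
\end{equation}
shows that $\psi'<0$ on $(0,\rho]$. Modify $\psi$ outside a slightly larger ball so that it is smooth and compactly supported, with $\int\psi/r\d\xi=1$. Then \eqref{prof} holds near $\overline{D_\rho}$ with $\A=\gamma-L\psi(0)$, and so does $\LL h_*=0$. For $h=h_*$ one finds $Z=\theta+1$ and $Y=-\Omega$. Lemma \ref{lem:rad} gives $J_+>0$ and
$$\B\rho\,\theta''(\rho)=\int_0^\rho J_-(\rho,y)\theta'(y)\d y-J_+\Omega(\rho)<0.$$
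This is impossible at a first zero of $\theta'$, and the claim follows.

In particular $0<\psi\leq1$, so $\psi$ extends beyond $\rho_\B$ if $\rho_\B<\infty$. In that case exactly one of $m$ and $\Omega$ vanishes at $\rho_\B$, and it does so with a negative derivative. Consequently the sets
$$\mathcal O=\{\B:\rho_\B<\infty,\ m(\rho_\B)=0\},\qquad\mathcal U=\{\B:\rho_\B<\infty,\ \Omega(\rho_\B)=0\}$$
are open and disjoint. For $\psi\equiv1$ we have $m=1-2\pi r^2$ and $\Omega=2m+3N/r$. Hence $\mathcal O$ contains all large $\B$.

\textit{Third step: estimates for $\B\in\mathcal O$.} Replace $\psi$ by $\psi\one_{D_{\rho_\B}}$. It satisfies $\int\psi/r\d\xi=1$ and solves \eqref{prof} in $D_{\rho_\B}$. Let $n$ be its mass, and let $\E$ denote averages under $\psi/n$. If $\phi$ is radial and $\phi\geq0$ for $r\geq\rho_\B$, integration over $D_{\rho_\B}$ gives
\begin{equation}\label{weak}
n\,\E[a\phi+\B r\phi']\geq n\,\E[\phi L\psi]-\beta\int_{\R^3}\Q(\psi,\psi)\phi,
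\end{equation}
because the boundary term and the gain outside the ball both have the right sign. With $\phi=r^2-\E r^2$, which is a collision invariant, we obtain
$$2\B\,\E r^2\geq\al\operatorname{Cov}(L\psi,r^2).$$
We have $(L\psi)'\geq\frac23rW$. The function $rW$ is nondecreasing and $W\geq1-2\pi r^2$, so $(L\psi)'\geq c\min(r,1)$. The law $\psi/n$ is a mixture of uniform laws on balls $D_R$. The conditional means of $L\psi$ and of $r^2$ both increase with $R$, so the covariance is at least the mean of the conditional covariances. With $s^2=\E R^2=\frac53\E r^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Blow}
\B s^2\geq c\,\E\frac{R^4}{1+R}\geq\frac{c\,s^4}{1+s}.
\end{equation}
From $\psi\leq1$ and $n\,\E[1/r]=1$ we get $c\leq n\leq s$. Hence $\inf\mathcal O>0$.

Now restrict $\B$ to a bounded part of $\mathcal O$, and let $M_j=\E r^j$. By \eqref{Blow}, $s$, $n$ and $M_3$ are bounded, and then so is $a=3\B-\gamma+nM_1$. For $R\leq S$, \eqref{shell} gives
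$$\int r^j\Q(\sigma_R,\sigma_S)\leq\frac{2(R^2+S^2)^{1+j/2}}{(j+2)S}\leq\min\Big(\frac{2S^{j+1}}{j+2}+C_jR^2S^{j-1},\ \frac{3(R+S)^{j+1}}{j+2}\Big).$$
Take $\phi=r^j$ in \eqref{weak} and use $L\psi\geq nr$. The first bound yields
$$\Big(1-\frac4{j+2}\Big)M_{j+1}\leq CjM_j+2C_jM_2M_{j-1},$$
so that each moment is bounded. The second bound yields, for $u_j=M_j/j!$ and $j\geq10$,
$$\tfrac12u_{j+1}\leq Cu_j+3\max_{1\leq i\leq j}u_iu_{j+1-i}.$$
By induction, $u_j\leq C_*^j/12$ for all $j\geq1$ if $C_*$ is large. Thus $\int e^{cr}\psi\leq C$ uniformly.

\textit{Fourth step: conclusion.} The number $\B=\inf\mathcal O$ belongs neither to $\mathcal O$ nor to $\mathcal U$, so $\rho_\B=\infty$. Its solution $\psi$ is a locally uniform limit of the truncated solutions of the third step. It therefore has an exponential moment and satisfies $\int\psi/r\d\xi=1$. Hence it solves \eqref{prof} in $\R^3$. The inequality $\psi'<0$ follows from \eqref{mono}, and with it the pointwise decay. The bound on $(L\psi)'$ is proved as above. Together with $\A+L\psi(0)=\gamma$, it gives the bound on $\A+L\psi$. Finally, $\B r|\psi'|\leq(\A+L\psi)\psi$ for all $r$, and $\psi'=O(r)$ near $0$.
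\end{proof}

Theorem \ref{theo:ex} follows from this proposition and Appendix \ref{app:p}.

\section{Spectral analysis of the linearized operator}\label{sec:spec}

We fix $\eta>0$ so small that, for some $\nu>0$,
\begin{equation}\label{eta}
\psi\leq Ce^{-3\eta r},\qquad\A+L\psi-\B\eta\jap\geq2\nu\jap.
\end{equation}
The goal of this section is the following result.

\begin{theo}\label{theo:spec}
For every $\al\in(0,1)$ the operator $\LL$ generates a semigroup on $X$, and
$$\|e^{\tau\LL}h\|\leq Ce^{\B\tau}\|h\|.$$
On even functions there is a bounded projection $P$ onto the span of $h_*$, and a constant $\delta>0$, such that $\|e^{\tau\LL}h-Ph\|\leq Ce^{-\delta\tau}\|h\|$.
\end{theo}

\subsection{Reduction to eigenvalues}

\begin{lem}\label{lem:K}
For $1\leq p\leq\infty$ one has
\begin{equation}\label{bil}
\|\Q(f,g)\|_p+\|\jap^{-1}\BB(f,g)\|_p\leq C\|f\|_{2p}\|g\|_{2p}.
\end{equation}
The operator $K$ is bounded on $X$ and on $X_p$. For each $\e>0$ there is an operator $K_\e h=\sum_i\phi_i\int\chi_ih\d\xi$, with finitely many $\phi_i,\chi_i\in\mathcal C_c(\R^3_\xi)$, such that $\jap^{-1}(K-K_\e)$ has norm at most $\e$ on these spaces.
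\end{lem}

\begin{proof}
If $R\leq S$ and $u=\sqrt{R^2+S^2}$, then $R+S\geq u+R/2$. By \eqref{shell},
$$\Q(e^{-\eta|\cdot|},e^{-\eta|\cdot|})(r)\leq\frac Cr\int_0^\infty\min(r,R)Re^{-\eta R/2}\d R\int_r^\infty ue^{-\eta u}\d u\leq Ce^{-\eta r}.$$
Also $|Lh|\leq C\jap\|h\|$. The inequalities of Minkowski and H\"older now give \eqref{bil} and the bound on $K$. Continuity and decay in $\xi$ follow by density.

By \eqref{carl}, $K$ has a kernel $K(\xi,w)$, and $\xi\mapsto K(\xi,\cdot)e^{-\eta\langle\cdot\rangle}$ is continuous with values in $L^1$. Its norm is at most $Ce^{-\eta\jap}$. A cutoff and a partition of unity in $\xi$ produce $K_\e$.
\end{proof}

Let $\mathcal S(\tau)$ be the semigroup generated by $\LL-K$:
$$\mathcal S(\tau)h(\xi)=\exp\Big(-\int_0^\tau(\A+L\psi)(e^{-\B s}\xi)\d s\Big)h(e^{-\B\tau}\xi).$$
By \eqref{eta}, the weighted size of $h$ decays at rate at least $2\nu\jap$ along each characteristic. Hence $\|\mathcal S(\tau)\|\leq e^{-2\nu\tau}$ and
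\begin{equation}\label{gain}
\Big\|\int_s^\tau\mathcal S(\tau-s')H(s')\d s'\Big\|\leq\frac1\nu\sup_{s\leq s'\leq\tau}e^{-\nu(\tau-s')}\|\jap^{-1}H(s')\|.
\end{equation}
Since $K$ is bounded, $\LL$ generates a semigroup, with
$$e^{\tau\LL}=\mathcal S(\tau)+\int_0^\tau\mathcal S(\tau-s)Ke^{s\LL}\d s.$$
The integral is compact when $K$ is replaced by $K_\e$. By \eqref{gain} it is then compact for $K$ as well. So the essential growth bound is negative. By \cite[Theorem V.3.1]{EN}, the spectrum of $\LL$ in $\{\operatorname{Re}\lambda\geq0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $P$ denotes their spectral projection, then $e^{\tau\LL}(1-P)$ decays exponentially.

Both $\LL$ and $P$ commute with the orthogonal group. The range of $P$ is therefore the sum of finitely many spaces $PX^{(\ell)}$, where $X^{(\ell)}$ is spanned by the functions $h(r)\mathcal Y(\xi/r)$ with $\mathcal Y$ a spherical harmonic of degree $\ell$. As $P$ has finite rank, it maps every dense subspace of $X^{(\ell)}$ onto $PX^{(\ell)}$. It is thus enough to estimate the evolution of a dense set of data in each sector.

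\subsection{Anisotropic perturbations}

\begin{prop}\label{prop:aniso}
One has $\|e^{\tau\LL}\|\leq Ce^{\B\tau}$ on $PX^{(1)}$, and $PX^{(\ell)}=\{0\}$ for $\ell\geq2$.
\end{prop}

\begin{proof}
Write $\psi=\int_0^\infty\one_{D_R}|\psi'(R)|\d R$. In degree $\ell$, $K$ acts on $h(r)$ with the kernel
$$K_\ell(r,S)=2\beta\int_0^\infty q_\ell(r;R,S)|\psi'(R)|\d R+\psi(r)\,l_\ell(r,S).$$
Here $q_\ell$ is defined in Appendix \ref{app:two}. With $t=\min(r,S)/\max(r,S)$, the Legendre expansion of $|v-w|$ gives
$$l_\ell(r,S)=\frac{4\pi S^2}{2\ell+1}\min(r,S)\,t^{\ell-1}\Big(\frac1{2\ell-1}-\frac{t^2}{2\ell+3}\Big)>0\qquad(\ell\geq1).$$
By Lemma \ref{lem:two}, $K_1\geq0$. The first identity in \eqref{sym} reads
\begin{equation}\label{trans}
(\A+\B+L\psi+\B r\partial_r)|\psi'|=K_1|\psi'|.
\end{equation}
For $\ell\geq2$ we have $Sl_\ell\leq\frac14rl_1$, because $St\leq r$. Moreover $\int l_1(r,S)|\psi'(S)|\d S=(L\psi)'(r)$. Put $w=r|\psi'|$ and let $|K_\ell|$ be the operator with kernel $|K_\ell(r,S)|$. We symmetrize the gain term in $(R,S)$ and apply Lemma \ref{lem:two}, to get
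$$|K_\ell|w\leq rK_1|\psi'|-\tfrac34r\psi\,(L\psi)'.$$
By \eqref{trans} and Proposition \ref{prop:prof}, there is $\delta>0$ such that
\begin{equation}\label{super}
(\A+L\psi+\B r\partial_r)w\geq|K_\ell|w+\delta w\qquad(\ell\geq2).
\end{equation}
Take a datum $h(r)\in\mathcal C_c(0,\infty)$. Such data span a dense subspace when $\ell\geq1$. Let $\overline h=C_he^{\B\tau}|\psi'|$ if $\ell=1$, and $\overline h=C_he^{-\delta\tau}w$ if $\ell\geq2$, with $C_h$ so large that $|h|\leq\overline h$ at $\tau=0$. By \eqref{trans} and \eqref{super}, the function $u=(|h(\tau)|-\overline h(\tau))_+$ satisfies
$$u(\tau)\leq\int_0^\tau\mathcal S(\tau-s)|K_\ell|u(s)\d s.$$
As $|K_\ell|$ is bounded for the weighted supremum norm, Gronwall's lemma gives $u=0$.

For $\ell=1$ this proves the stated bound on the finite-dimensional space $PX^{(1)}$. For $\ell\geq2$ it gives $e^{\tau\LL}Ph\to0$, and hence $Ph=0$.
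\end{proof}

\subsection{Radial perturbations}

\begin{prop}\label{prop:iso}
The space $PX^{(0)}$ is spanned by $h_*$.
\end{prop}

\begin{proof}
Let $h\in\mathcal C_c^\infty$ be real and radial with zero mass. These functions and $\psi$ span a dense subspace of $X^{(0)}$. The solution $h(\tau)=e^{\tau\LL}h$ stays in the domain of $\LL$, so Lemma \ref{lem:rad} applies at every $\rho>0$. Let $z=\Pi_\rho[h(\tau)]$ and $\mu(\tau)=\int h(\tau)$. We have $Z=\mu-\int_\rho^\infty z$. Also $Y=\int_\rho^\infty Wz$, because $Y'=-Wz$. Thus
$$\partial_\tau z=\mathcal Gz+\B\mu\,\theta',\qquad\mathcal Gz:=-\B(\rho z)'-bz+\int_0^\infty J(\rho,y)z(y)\d y.$$
Here $J=J_-$ for $y<\rho$, and $J=W(y)J_+(\rho)-\B\theta'(\rho)$ for $y>\rho$. The latter is a convex combination of $W(\rho)J_+-\B\theta'$ and $-\B\theta'$. By \eqref{pos} and $\theta'<0$, we get $J>0$.

The same equation applied to $h_*$, for which $z=\theta'$ and $\mu=1$, gives $\mathcal G\theta'=-\B\theta'$. Define $\kappa(\tau)$ by $\kappa'=\B(\mu-\kappa)$ and $\kappa(0)=0$. Then $\tilde z=\Pi_\rho[h(\tau)-\kappa h_*]$ solves $\partial_\tau\tilde z=\mathcal G\tilde z$. Initially $\tilde z$ has bounded support and is $O(\rho)$, so $|\tilde z(0)|\leq C_h|\theta'|$. We claim that
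\begin{equation}\label{comp}
|\tilde z(\tau)|\leq C_he^{-\B\tau}|\theta'|\qquad\forall\tau\geq0.
\end{equation}

To justify the comparison, let $\chi=r^2-3/2$ and $\phi(y)=\langle d_y,\chi\rangle=2\int_0^yRN(R)\d R$. Integration by parts gives $\int\Pi_\rho[g]\phi(\rho)\d\rho=\int g\chi\d\xi$. Consider the function $g_y=Kd_y+(L\psi(y)-L\psi)d_y$, which has no singular part. As in the first step of Lemma \ref{lem:rad}, $J(\rho,y)=\Pi_\rho[g_y]+\B\theta'(\rho)\one_{\rho<y}$. Since $\chi$ is a collision invariant,
$$\int J(\rho,y)\phi(\rho)\d\rho\leq\int g_y\chi=L\psi(y)\phi(y)-\al\big\langle d_y,\chi L\psi+L(\chi\psi)\big\rangle\leq\big(L\psi(y)+C\big)\phi(y).$$
In the last inequality we used \eqref{dy} and $(\chi L\psi+L(\chi\psi))'\geq-Cr$. Furthermore $b\geq L\psi-C$ and $\rho\phi'\leq C\phi$. The functions $u=\pm\tilde z-C_he^{-\B\tau}|\theta'|$ solve $\partial_\tau u=\mathcal Gu$. They are $O(1/\rho)$ at $0$ and decay exponentially at infinity. Therefore
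$$\frac{\mathrm d}{\mathrm d\tau}\int u_+\phi\d\rho\leq C\int u_+\phi\d\rho,$$
and \eqref{comp} follows.

Let $E$ be the span of $\psi$ and $h_*$, which is invariant by \eqref{sym}. The expression
$$\inf_\kappa\int\big|\Pi_\rho[h-\kappa h_*]\big|\,\phi\d\rho$$
defines a continuous norm on $X^{(0)}/E$. By \eqref{comp}, $e^{\tau\LL}Ph$ tends to $0$ in this norm. On the finite-dimensional space $(PX^{(0)}+E)/E$ all eigenvalues have nonnegative real part, so $Ph\in E$. Thus $PX^{(0)}\subset E$. The eigenvalues of $\LL$ on $E$ are $0$ and $-(a+\B)$, which proves the result.
\end{proof}

Even functions contain only harmonics of even degree. Hence Propositions \ref{prop:aniso} and \ref{prop:iso} prove Theorem \ref{theo:spec}. Testing against linear forms in $x$ shows that the bound $\|e^{\tau\LL}\|\leq Ce^{\B\tau}$ also holds in every $X_p$.

\section{Stability and instability results}\label{sec:stab}

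\subsection{The linear problem}

Let $U(\tau,s)$ be the propagator of
$$\partial_\tau h+e^{a\tau}\xi\cdot\nabla_xh=\LL h,$$
and let $U_0(\tau,s)$ be that of the same equation without $K$. Explicitly,
$$U_0(\tau,s)h(x,\xi)=\big(\mathcal S(\tau-s)h\big)(x-\varsigma(\tau,s)\xi,\xi),\qquad\varsigma(\tau,s)=\int_s^\tau e^{as'-\B(\tau-s')}\d s'.$$
Note that $\varsigma(\tau,s)\geq ce^{as}(\tau-s)$. Translations are isometries, so $U_0$ obeys the same bounds in $X_p$ as $\mathcal S$, including \eqref{gain}. Hence $\|U(\tau,s)\|\leq e^{C(\tau-s)}$. The solution with source $H$ and zero datum at time $s$ is
\begin{equation}\label{duh}
\mathcal DH(\tau)=u(\tau)+\int_s^\tau U(\tau,s')Ku(s')\d s',\qquad u(\tau)=\int_s^\tau U_0(\tau,s')H(s')\d s'.
\end{equation}
By \eqref{gain}, this form allows $H$ to lose one power of $\jap$.

By the spectrum of $h$ we mean the support of its Fourier transform in $x$, whose variable is denoted by $\zeta$. Let $\Theta_\kappa$ be the multiplier $\widehat\Theta(\zeta/\kappa)$, where $\widehat\Theta\in\mathcal C_c^\infty(D_2)$ is radial and equals $1$ on $D_1$. These multipliers commute with $U$, $U_0$ and $K$.

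\begin{lem}\label{lem:freq}
Let $1\leq p\leq\infty$ and $0\leq s\leq\tau$.
\begin{enumerate}
\item If $h$ has spectrum in $\{|\zeta|\leq2\kappa\}$ and $\kappa e^{a\tau}\leq1$, then
$$\|U(\tau,s)h-e^{(\tau-s)\LL}h\|_p\leq C\kappa e^{a\tau}e^{\B(\tau-s)}\|h\|_p,\qquad\|U(\tau,s)h\|_p\leq Ce^{\B(\tau-s)}\|h\|_p.$$
\item If $h$ has spectrum in $\{|\zeta|\geq\kappa/2\}$ and $\kappa e^{as}\geq1$, then
$$\|U(\tau,s)h\|_p\leq Ce^{-\nu(\tau-s)}\|h\|_p.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $h(\tau)=U(\tau,s)h$ and $M=\sup_{s\leq s'\leq\tau}e^{-\B(s'-s)}\|h(s')\|_p$. Regard $H=-e^{a\tau}\xi\cdot\nabla_xh(\tau)$ as a source for the homogeneous equation. By Bernstein's inequality, $\|\jap^{-1}H(s')\|_p\leq C\kappa e^{as'}\|h(s')\|_p$. We use \eqref{duh} with $\mathcal S$ and $e^{\tau\LL}$ in place of $U_0$ and $U$. Theorem \ref{theo:spec} gives
$$\|h(\tau)-e^{(\tau-s)\LL}h\|_p\leq C\kappa e^{a\tau}e^{\B(\tau-s)}M.$$
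Hence $M\leq C\|h\|_p$ as long as $\kappa e^{a\tau}$ is below a small fixed constant. The remaining time interval has bounded length, so this bound holds throughout.

(2) For the same reason, we may assume that $\kappa e^{as}$ exceeds a large fixed constant. On functions of time with norm $\sup e^{\nu(\tau-s)}\|u(\tau)\|_p$, define
$$\mathcal Ku(\tau)=\int_s^\tau U_0(\tau,s')Ku(s')\d s',$$
and define $\mathcal K_\e$ in the same way with $K_\e$. By \eqref{gain}, $\mathcal K$ is bounded and $\|\mathcal K-\mathcal K_\e\|\leq\e/\nu$. Fix $\e$ such that $\|\mathcal K^2-\mathcal K_\e^2\|\leq1/4$.

The operator $K_\e U_0(\tau,s')K_\e$ is a finite sum of terms
$$u\longmapsto\phi_i\ \Gamma*_x\!\int\chi_ju\d\xi,$$
where $\Gamma$ is the image of the function $\gamma_{\tau-s'}=\chi_i\,\mathcal S(\tau-s')\phi_j$ under $\xi\mapsto\varsigma(\tau,s')\xi$. On functions with spectrum in $\{|\zeta|\geq\kappa/2\}$ we may replace $\Gamma$ by $(1-\Theta_{\kappa/4})\Gamma$. The $L^1$ norm of this kernel is $\|(1-\Theta_{\kappa\varsigma/4})\gamma_{\tau-s'}\|_{L^1}$. Now $\|\gamma_t\|_{L^1}\leq Ce^{-2\nu t}$, and by dominated convergence
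$$\int_0^\infty e^{\nu t}\sup_{\kappa'\geq c\kappa e^{as}t}\|(1-\Theta_{\kappa'})\gamma_t\|_{L^1}\d t\longrightarrow0\qquad\text{as }\kappa e^{as}\to\infty.$$
So $\|\mathcal K^2\|\leq1/2$ on such functions when $\kappa e^{as}$ is large. The identity $Uh=(1+\mathcal K)U_0h+\mathcal K^2Uh$, used on bounded time intervals, concludes the proof.
\end{proof}

We now measure lengths in units of the current mean free path, by setting
$$[h]_{p,\tau}=\|h\|_\infty+e^{-3a\tau/p}\|h\|_p,\qquad\delta_p=\min\Big(\frac\nu2,\ \frac{3a}p-\B\Big).$$
Note that $\delta_p>0$ for $p<p_\al$, that $\delta_{p_\al}=0$, and that $\delta_\infty=-\B$. By interpolation, $[h]_{p,\tau}\leq2[h]_{q,\tau}$ for $q\leq p$.

\begin{prop}\label{prop:lin}
For $1\leq p\leq\infty$ and $0\leq s\leq\tau$,
$$[U(\tau,s)h]_{p,\tau}\leq Ce^{-\delta_p(\tau-s)}[h]_{p,s}.$$
\end{prop}

\begin{proof}
Let $\kappa_j=2^{-j}e^{-as}$, and define $\tau_j$ by $\kappa_je^{a\tau_j}=1$. Let $J$ be the first index with $\tau_J\geq\tau$. Decompose
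$$h=(1-\Theta_{\kappa_0})h+\sum_{j=0}^Jh_j,\qquad h_j=(\Theta_{\kappa_j}-\Theta_{\kappa_{j+1}})h\quad(j<J),\qquad h_J=\Theta_{\kappa_J}h.$$
The first term decays like $e^{-\nu(\tau-s)}$ in both norms, by Lemma \ref{lem:freq}(2). To $h_j$ we apply Lemma \ref{lem:freq}(1) up to time $\min(\tau,\tau_j)$, and Lemma \ref{lem:freq}(2) afterwards. As $\tau_J\leq\tau+C$, we get
$$\|U(\tau,s)h_j\|_p\leq Ce^{\B(\tau_j-s)-\nu(\tau-\tau_j)}\|h\|_p.$$
By Bernstein's inequality,
$$[U(\tau,s)h_j]_{p,\tau}\leq Ce^{-3a\tau_j/p}\|U(\tau,s)h_j\|_p\leq Ce^{-\delta_p(\tau-s)}e^{-(\nu-\delta_p)(\tau-\tau_j)}[h]_{p,s}.$$
The times $\tau_j$ are equally spaced and $\nu-\delta_p\geq\nu/2$, so we can sum over $j$.
\end{proof}

\subsection{The whole space}

With $h=g-\psi$ and $h_0=f_0-\psi$, equation \eqref{resc} becomes
\begin{equation}\label{fix}
h(\tau)=U(\tau,0)h_0+\mathcal D\BB(h,h)(\tau).
\end{equation}

We first record that a solution with $\|h\|_\infty$ small is nonnegative and unique. In this case $|Lh|\leq\nu\jap$. By \eqref{eta}, the transport equation with damping $\A+Lg$ does not increase the norm $\|\cdot\|_\infty$. The function $g$ solves this equation with the source $\beta\Q(g,g)\geq-2\Q(g_+,g_-)$. Thus $\|g_-(\tau)\|_\infty\leq C\int_0^\tau\|g_-\|_\infty$, and $g\geq0$. If $\tilde g$ is another solution, then $g-\tilde g$ solves the same transport equation with the source
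$$\beta\Q(g-\tilde g,g+\tilde g)-\tilde g\,L(g-\tilde g).$$
This is a bounded operator applied to $g-\tilde g$ when $\eta$ is replaced by $\eta/2$ in the norm. Gronwall's lemma gives $g=\tilde g$.

\begin{proof}[Proof of Theorem \ref{theo:main}(1)]
Let $q=\max(1,p/2)$. Then $q<p_\al$ and $q\leq p\leq2q$. By \eqref{bil},
$$[\jap^{-1}\BB(h,\tilde h)]_{q,\tau}\leq C[h]_{p,\tau}[\tilde h]_{p,\tau}.$$
Let $\delta=\delta_p/2$, so that $0\leq\delta<\delta_q$. We use \eqref{gain}, \eqref{duh}, and Proposition \ref{prop:lin} with the exponent $q$. This gives
\begin{equation}\label{quad}
[\mathcal D\BB(h,\tilde h)(\tau)]_{p,\tau}\leq C\sup_{s\leq\tau}e^{-\delta'(\tau-s)}[h(s)]_{p,s}[\tilde h(s)]_{p,s}
\end{equation}
for any fixed $\delta'\in(\delta,\delta_q)$. The linear term in \eqref{fix} is at most $C\varrho e^{-\delta\tau}$, by Proposition \ref{prop:lin} with the exponent $p$. For small $\varrho$, \eqref{fix} is therefore a contraction on a ball of radius $C\varrho$ for the norm $\sup_\tau e^{\delta\tau}[h(\tau)]_{p,\tau}$.

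It remains to prove convergence when $p=p_\al$. The operators $U(\tau,0)$ are uniformly bounded in the norms $[\,\cdot\,]_{p,\tau}$. They tend to $0$ on the dense subspace $X_1\cap X_\infty$, because $\delta_1>0$. Hence $[U(\tau,0)h_0]_{p,\tau}\to0$. By \eqref{quad}, the number $M=\limsup_{\tau\to\infty}[h(\tau)]_{p,\tau}$ satisfies $M\leq CM^2$. Since $M\leq C\varrho$ is small, $M=0$.
\end{proof}

For $p=\infty$, Proposition \ref{prop:lin} gives $\|U(\tau,s)\|\leq Ce^{\B(\tau-s)}$. The contraction argument with the weight $e^{-\B\tau}$ then shows the following. If $e^{\B\tau_*}\|h_0\|_\infty$ is below a small constant, the solution exists on $[0,\tau_*]$, and there
\begin{equation}\label{trans2}
\|h(\tau)\|_\infty\leq Ce^{\B\tau}\|h_0\|_\infty,\qquad\|h(\tau)-U(\tau,0)h_0\|_\infty\leq Ce^{2\B\tau}\|h_0\|_\infty^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:main}(2)]
Let $\chi(x)$ be a real Schwartz function with spectrum in $D_1$ and $\sup|\chi|=1$. For small $\e>0$ and large $\tau_*$, set
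\begin{equation}\label{datum}
h_0=\e e^{-\B\tau_*}\chi(\kappa x)\,\partial_1\psi(\xi),\qquad\kappa=\e e^{-a\tau_*}.
\end{equation}
Since $|\psi'|\leq C\psi$, we have $f_0\geq0$. By \eqref{sym}, Lemma \ref{lem:freq}(1) and \eqref{trans2},
$$\|h(\tau_*)-\e\chi(\kappa x)\partial_1\psi\|_\infty\leq C\e^2,$$
with $C$ independent of $\e$ and $\tau_*$. Fix $\e$ small. Then $g(\tau_*)$ is at distance at least $c\e$ from all functions independent of $x$. On the other hand, $\varrho\leq C_\e e^{(3a/p-\B)\tau_*}$, which tends to $0$ as $\tau_*\to\infty$ because $p>p_\al$.
\end{proof}

\subsection{The periodic box}

\begin{proof}[Proof of Theorem \ref{theo:box}]
Periodicity and evenness are preserved by the equation. Define $\tau_*$ by $e^{a\tau_*}=\Lambda$, so that $e^{\B\tau_*}=\Lambda^{3/p_\al}$. By \eqref{trans2}, the solution exists on $[0,\tau_*]$ and satisfies $\|h\|_\infty\leq C\varrho$ there.

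Let $\tau\geq s\geq\tau_*$. The spatial mean $\overline u$ of an even periodic function $u$ is even in $\xi$ and evolves under $e^{\tau\LL}$. The difference $u-\overline u$ has spectrum in $\{|\zeta|\geq2\pi/\Lambda\}$. Put $\mathbf Pu=P\overline u$. By Theorem \ref{theo:spec} and Lemma \ref{lem:freq}(2),
$$\|U(\tau,s)u-\mathbf Pu\|_\infty\leq Ce^{-2\delta(\tau-s)}\|u\|_\infty$$
with $C$ and $\delta\in(0,\nu)$ independent of $\Lambda$.

For $\tau\geq\tau_*$ we look for $g=\psi_\lambda+w$. Then $w$ solves the linear equation with the source $H=2\BB(\psi_\lambda-\psi,w)+\BB(w,w)$. Put
$$u(\tau)=\int_{\tau_*}^\tau U_0(\tau,s)H(s)\d s,\qquad w_*=g(\tau_*)-\psi_\lambda.$$
By \eqref{duh}, it is enough to solve the system
\begin{align*}
0&=\mathbf Pw_*+\int_{\tau_*}^\infty\mathbf PKu(s)\d s,\\
w(\tau)&=(U(\tau,\tau_*)-\mathbf P)w_*+u(\tau)+\int_{\tau_*}^\tau(U(\tau,s)-\mathbf P)Ku(s)\d s-\int_\tau^\infty\mathbf PKu(s)\d s.
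\end{align*}
The unknowns are $\lambda$ near $1$, and $w$ with norm $\sup e^{\delta(\tau-\tau_*)}\|w(\tau)\|_\infty$. The map $\lambda\mapsto\psi_\lambda$ is $\mathcal C^1$ in $X$, with derivative $h_*$ at $\lambda=1$. By \eqref{bil} and \eqref{gain}, $u$ is a bounded quadratic expression in $(\psi_\lambda-\psi,w)$. If $g(\tau_*)=\psi$, the system has the solution $(\lambda,w)=(1,0)$. Its differential at that point is $(\dot\lambda,\dot w)\mapsto(-\dot\lambda h_*,\dot w)$. The implicit function theorem applies uniformly in $\Lambda$, and gives a solution with $|\lambda-1|$ and the norm of $w$ at most $C\varrho$. This is the stated estimate, after renaming $\delta$.

For optimality, use \eqref{datum} with $\chi(x)=\sin x_2$ and $\kappa=2\pi/\Lambda$. This shear wave is periodic and even, and its size is $C_\e\Lambda^{-3/p_\al}$. The proof of Theorem \ref{theo:main}(2) applies to it without change.
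\end{proof}

\appendix

\section{An inequality for the gain operator on two balls}\label{app:two}

For a spherical harmonic $\mathcal Y$ of degree $\ell$, define $q_\ell$ by
$$\Q\big(\one_{D_R},\,\delta(|\cdot|-S)\mathcal Y\big)=q_\ell(r;R,S)\,\mathcal Y.$$

\begin{lem}\label{lem:two}
For all $r,R,S>0$ one has $q_1\geq0$, and for all $\ell\geq2$,
\begin{equation}\label{two}
S|q_\ell(r;R,S)|+R|q_\ell(r;S,R)|\leq r\big(q_1(r;R,S)+q_1(r;S,R)\big).
\end{equation}
\end{lem}

We use the generating function of the Legendre polynomials $P_\ell$ and two other classical facts \cite[Chapter XV]{WW}. Laplace's integral implies
$$|P_\ell(\cos\vartheta)|\leq\frac1\pi\int_0^\pi(1-\sin^2\vartheta\sin^2\varphi)^{\ell/2}\d\varphi.$$
Adams' formula implies that $P_\ell^2$ is a convex combination of the $P_j$ with $j$ even, in which $P_0$ has weight $1/(2\ell+1)$.

\begin{proof}
\textit{First step: formulas for $q_\ell$.} Let $r_-=\min(r,S)$, $r_+=\max(r,S)$ and $t=r_-/r_+$. Put $\Delta=r_+^2-r_-^2$ and $H=R^2-r^2+r_-^2$. Let $|v|=r$ and $|w|=S$, and let $\vartheta$ be the angle between $v$ and $w$. We parametrize
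$$\mathsf d:=|v-w|=r_-u+\sqrt{\Delta+r_-^2u^2},\qquad-1\leq u\leq1.$$
The plane in \eqref{carl} cuts $D_R$ along a disc of area $\pi(H-r_-^2u^2)_+$. Moreover $\sin^2\vartheta=(1-u^2)\mathsf d^2/r_+^2$. Let $\E$ be the mean when $\mathsf d$ is uniform on $(r_+-r_-,r_++r_-)$. The Funk--Hecke formula gives
$$q_\ell=\frac{4\pi Sr_-}r\,\E\big[(H-r_-^2u^2)_+P_\ell(\cos\vartheta)\big].$$
(When $r=S$ the formulas below hold by continuity.) Taking the even parts in $u$ of the derivatives of $\mathsf d$ and $\mathsf d^3$, we find for even $\phi$
\begin{equation}\label{even}
\E\phi(u)=\int_0^1\phi\d u,\qquad\E[\phi(u)\mathsf d^2]=\int_0^1\phi\,(\Delta+4r_-^2u^2)\d u.
\end{equation}
The Legendre expansions of $\mathsf d^{-1}$, $\mathsf d^{-3}$ and $\mathsf d$ give
$$\E P_\ell=\frac{t^\ell}{2\ell+1},\qquad\E\frac{\Delta P_\ell}{\mathsf d^2}=t^\ell,\qquad\E[\mathsf d^2P_\ell]=\frac{t^\ell}{2\ell+1}\Big(\frac{r_-^2}{2\ell+3}-\frac{r_+^2}{2\ell-1}\Big).$$
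Since $r_-u=(\mathsf d^2-\Delta)/(2\mathsf d)$, we obtain for $R\geq r$, that is $H\geq r_-^2$,
\begin{equation}\label{full}
q_\ell=\frac{4\pi Sr_-}r\,\frac{t^\ell}{2\ell+1}\big(H-\kappa_\ell\Delta+c_\ell r_-^2\big),\qquad\kappa_\ell=\frac{\ell(\ell-1)}{2\ell-1},\quad c_\ell=\frac1{(2\ell-1)(2\ell+3)}.
\end{equation}
If $H\leq0$, then $q_\ell=0$. If $H=x^2r_-^2$ with $0<x\leq1$, then
\begin{equation}\label{part}
q_\ell=\frac{8\pi S}{3r}H^{3/2}I_\ell,\qquad I_\ell=\E[\mathsf gP_\ell],\qquad\mathsf g=\frac{3(x^2-u^2)_+}{2x^3}.
\end{equation}
By \eqref{even}, $\E\mathsf g=1$, $\E\mathsf g^2=6/(5x)$, and
\begin{equation}\label{sin}
I_1=t\Big(1-\frac{2x^2}5\Big),\qquad\E[\mathsf g\sin^2\vartheta]=(1-t^2)\Big(1-\frac{x^2}5\Big)+t^2\Big(\frac{4x^2}5-\frac{12x^4}{35}\Big).
\end{equation}
In particular $q_1\geq0$.

\textit{Second step: a bound on $I_\ell$.} We claim that, for $\ell\geq2$,
\begin{equation}\label{Il}
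|I_\ell|\leq(1-t^2)\Big(\frac12-\frac{3x^\ell}{2(2\ell+1)}\Big)+t^2\Big(1-\frac{2x^2}5\Big).
\end{equation}
For $\ell=2$ this follows from \eqref{sin}, which gives
$$I_2=-(1-t^2)\Big(\frac12-\frac{3x^2}{10}\Big)+t^2\Big(1-\frac{6x^2}5+\frac{18x^4}{35}\Big).$$
For $\ell\geq3$ it suffices to prove \eqref{Il} with $\frac12-\frac3{14}x^3$ in the first bracket.

Let $x\leq1/2$. Laplace's bound with the exponent $3/2$ is convex in $\sin^2\vartheta$, and $4/(3\pi)<3/7$. Hence $|P_\ell|\leq1-\frac47\sin^2\vartheta$, and
$$|I_\ell|\leq(1-t^2)\Big(\frac37+\frac{4x^2}{35}\Big)+t^2\Big(1-\frac{16x^2}{35}+\frac{48x^4}{245}\Big).$$
This is sufficient, since $\frac37+\frac1{35}<\frac12-\frac3{112}$ and $\frac{16}{35}-\frac{12}{245}>\frac25$.

Let $x\geq1/2$. Adams' formula gives $\E P_\ell^2\leq\frac17(1+\frac65t^2)$. Write $I_\ell=\E P_\ell+\E[(\mathsf g-1)P_\ell]$ and apply the Cauchy--Schwarz inequality. With $y^2=\frac17(\frac6{5x}-1)$ we get
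$$|I_\ell|\leq\frac{t^2}7+y\Big(1+\frac35t^2\Big)=(1-t^2)\,y+t^2\Big(\frac85y+\frac17\Big).$$
We have $y\leq(7-5x)/10$ on $[\frac12,1]$. Indeed, this means $1.75x^3-4.9x^2+4.43x\geq1.2$. The cubic has no interior minimum on the interval, and the inequality holds at both ends. After this substitution the two coefficients above are affine in $x$, while the required bounds are concave. So it suffices to compare them at the endpoints. At $x=\frac12$ we have $0.45<0.47$ and $0.87<0.9$. At $x=1$ we have $0.2<0.28$ and $0.47<0.6$. This proves \eqref{Il}.

\textit{Third step: proof of \eqref{two}.} Assume $R\leq S$. Note that $\kappa_\ell/(2\ell+1)<1/4$ and $c_\ell\leq1/21$ for $\ell\geq2$.

$\bullet$ \textit{Case $r\leq R$.} By \eqref{full}, with $t=r/S$,
$$S|q_\ell(r;R,S)|\leq\frac{4\pi r^2}{2\ell+1}\Big(R^2+c_\ell r^2+\kappa_\ell t^{\ell-2}(1-t^2)S^2\Big),\qquad rq_1(r;R,S)=\frac{4\pi r^2}3\Big(R^2+\frac{r^2}5\Big).$$
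Add the same relations with $R$ and $S$ exchanged. It remains to see that
$$\frac{1+\kappa_\ell t^{\ell-2}(1-t^2)}{2\ell+1}\leq\frac13\qquad(0\leq t\leq1).$$
For $\ell=2$ this holds because $\kappa_2=2/3$. For $\ell\geq3$ the left side is at most $\frac17+\frac14\cdot\frac25$.

$\bullet$ \textit{Case $R<r\leq S$.} Let $t=r/S$ and $x=R/r$, and divide \eqref{two} by $4\pi R^3S^2/(3r)$. We use \eqref{part} for $q_\ell(r;R,S)$ and \eqref{full} for $q_\ell(r;S,R)$. The inequality becomes
\begin{multline*}
2|I_\ell|+\frac{3x^\ell}{2\ell+1}\Big|1-t^2+t^2\big((1+c_\ell)x^2-\kappa_\ell(1-x^2)\big)\Big|\\
\leq2t^2\Big(1-\frac{2x^2}5\Big)+1-t^2+\frac65t^2x^2.
\end{multline*}
This follows from \eqref{Il}, since $3\max(1+c_\ell,\kappa_\ell)/(2\ell+1)\leq3/4$.

$\bullet$ \textit{Case $r>S$.} Both terms vanish or are given by \eqref{part}. By \eqref{Il}, $|I_\ell|\leq1-2x^2/5=rI_1/S$. So $S|q_\ell(r;R,S)|\leq rq_1(r;R,S)$, and the same holds with $R$ and $S$ exchanged.
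\end{proof}

\section{A lower bound for the critical exponent}\label{app:p}

We prove that $p_\al>1$. Let $M_j=\int r^j\psi$, $\mathbf a=\int\psi L\psi$ and $\mathbf b=\int r^2\psi L\psi/M_2$. The balances of mass and energy read $a=\al\mathbf a$ and $a+2\B=\al\mathbf b$. Hence $p_\al=6\mathbf a/(\mathbf b-\mathbf a)$. Since $L\psi\geq r$, we have $M_1\leq\mathbf a$ and $M_3\leq\mathbf bM_2$.

$\bullet$ \textit{Case $\al\geq1/9$.} At $\xi=0$, equation \eqref{prof} gives $(\A+M_1)\psi(0)=\beta M_{-1}^2/(2\pi)$. Among the functions bounded by $\psi(0)$ with given $M_{-1}$, the moment $M_1$ is smallest for a multiple of the indicator of a ball. This gives $M_{-1}^2\leq4\pi\psi(0)M_1$. Therefore
$$3\B\leq a+(1-2\al)M_1\leq a+\tfrac79\mathbf a\leq8a,$$
and $p_\al\geq9/8$.

$\bullet$ \textit{Case $\al\leq1/9$.} The mean of $|v'|^4+|v'_*|^4$ over $\omega$ is at most $\frac23(|v|^2+|v_*|^2)^2$. Testing \eqref{prof} against $r^4$ thus yields
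$$\al(2\mathbf b-\mathbf a)M_4\geq\Big(\al+\frac\beta3\Big)\int r^4\psi L\psi-\frac{4\beta}3M_2M_3.$$
As $L\psi$ is increasing, Chebyshev's inequality gives $\int r^4\psi L\psi\geq\mathbf bM_4$. Hence $(\beta/3-\al)M_4\leq\frac43\beta M_2^2$, and so $M_4\leq\frac{32}5M_2^2$. Since $L\psi$ is $1$-Lipschitz,
$$(\mathbf b-\mathbf a)M_2=\operatorname{Cov}(L\psi,r^2)\leq\operatorname{Cov}(r,r^2)=M_3-M_1M_2.$$
By log-convexity of the moments,
$$\frac{\mathbf b-\mathbf a}{\mathbf a}\leq\frac{M_3}{M_1M_2}-1\leq\frac{M_4}{M_2^2}-1\leq\frac{27}5.$$
Thus $p_\al\geq10/9$.

\end{document}
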